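\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\BNC}{\mathcal{BNC}}
\newcommand{\tC}{\mathbf{C}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\tH}{\mathbf{H}}
\newcommand{\tI}{\mathbf{I}}
\newcommand{\tP}{\mathbf{P}}
\newcommand{\tQ}{\mathbf{Q}}
\newcommand{\tf}{\mathbf{f}}
\newcommand{\tg}{\mathbf{g}}
\newcommand{\tw}{\boldsymbol{\omega}}
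\newcommand{\bbc}{\mathbin{{\boxplus}{\boxplus}_{\mathrm{c}}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Cumulant criteria for conditionally bi-free independence]{Cumulant criteria and infinite divisibility for conditionally bi-free independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 46L53, 60E07, 60F05.}
\keywords{conditionally bi-free independence, mixed cumulants, bimeasures, infinite divisibility.}

\begin{abstract}
Gu and Skoufranis proved that pairs of algebras are conditionally bi-free exactly when all mixed $(\ell,r)$-cumulants and all mixed conditional $(\ell,r)$-cumulants vanish. It is shown that most of these conditions are redundant. The $(\ell,r)$-cumulants may be omitted when no pair has classically independent faces, and this hypothesis is optimal. Under a regularity assumption satisfied by all states, any finite set of orders may be omitted. For states on C$^*$-algebras, infinitely many pairs of consecutive orders suffice, whereas infinitely many single orders do not. Furthermore, the additive conditionally bi-free convolution is extended to arbitrary planar laws. It is shown to leave the class of signed measures, which answers a question of Gu and Skoufranis, and to preserve a class of bimeasures in which a L\'evy-Hin\v{c}in formula and a limit theorem for general infinitesimal arrays hold.
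\end{abstract}

\maketitle

\section{Introduction}

A notion of independence in non-commutative probability is a rule for computing joint moments from individual ones, and such a rule is often easiest to verify through cumulants. The model is Speicher's theorem \cite{S1994} that subalgebras of $(\A,\psi)$ are free precisely when their mixed free cumulants vanish. Bo\.zejko, Leinert, and Speicher \cite{BLS1996} gave the same description of conditionally free independence, which involves two functionals $(\varphi,\psi)$ and two families of cumulants. For Voiculescu's bi-free independence \cite{V2014}, it is due to Charlesworth, Nelson, and Skoufranis \cite{CNS2015}. Gu and Skoufranis \cite{GS} joined the two theories into conditionally bi-free (c-bi-free) independence. Their main theorem identifies it with the vanishing of the mixed $(\ell,r)$-cumulants $\kappa$ together with the mixed conditional cumulants $\K$. This theorem was carried to the amalgamated setting in \cite{GSa}, and Charlesworth \cite{C2019} added an equivalent condition on centred moments. These cumulant criteria all ask for vanishing in every order, and the conditional ones ask for it in both families. The first purpose of this paper is to show that much less is needed.

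The second purpose concerns the convolution $\bbc$. In \cite{GS} it is defined for compactly supported or infinitely divisible measures, and limit theorems are proved for identically distributed summands. The bi-free convolution was later extended to all planar probability measures and general arrays by Hasebe, Huang, and Wang \cite{HHW}. The conditional theory met an obstacle: $\bbc$ does not preserve positivity (see \cite{GHS} and the errata to \cite{GSb}), so the L\'evy-Hin\v{c}in theorem of \cite{GS} cannot be taken as stated. It was asked in \cite{GSb} whether at least finite signed measures are preserved. We show that they are not, and we give a larger class on which the whole theory can be carried out.

Four sections follow this introduction. Section \ref{sec:prelim} fixes notation and states the results that are quoted.

In Section \ref{sec:cumulants}, the main theorem of \cite{GS} is strengthened (Theorem \ref{thm:main}). If no pair has classically independent faces, then the vanishing of the mixed cumulants $\K$ alone implies c-bi-free independence, and no other individual distributions with non-trivial faces have this property. Under mild non-degeneracy, it is even enough that $\K$ vanish in all large orders. For states on C$^*$-algebras, it is enough that $\kappa$ and $\K$ vanish in orders $n$ and $n+1$ for infinitely many $n$. To our knowledge, the statements about orders are new for free and bi-free independence as well. Only scalar-valued functionals are considered.

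In Section \ref{sec:convolution}, the operation $\bbc$ is constructed on a class of bimeasures, called quasi-laws, that contains every planar probability measure. The question from \cite{GSb} is answered there.

Finally, Section \ref{sec:limit} contains a limit theorem for arbitrary infinitesimal arrays and a L\'evy-Hin\v{c}in formula for quasi-laws. The quintuples of \cite{GS} turn out to parametrize exactly the limits of arrays of probability measures. We do not determine which of these limits are positive.

\section{Preliminaries}\label{sec:prelim}

This section recalls the combinatorial and analytic facts used below. Numbered references to \cite{GS} follow the arXiv version of September 2016.

\subsection{Conditional $(\ell,r)$-cumulants}

Let $\A$ be a unital complex algebra with unital linear functionals $\varphi$ and $\psi$. Positivity is assumed only when these are called states. Let $\Gamma=\{(\A_{k,\ell},\A_{k,r})\}_{k\in K}$ be a family of pairs of unital subalgebras, called \emph{faces}.

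\begin{defn}
A \emph{word} of length $|W|=n$ is a tuple $W=(a_1,\dots,a_n)$ with labels $\chi:[n]\to\{\ell,r\}$ and $\omega:[n]\to K$ such that $a_i\in\A_{\omega(i),\chi(i)}$. It is \emph{mixed} if $\omega$ is not constant and \emph{two-sided} if $\chi$ is not constant. A subword inherits its order and labels. We say that $W$ \emph{starts in} the face and the pair labelling $a_1$, and we write $\W_k$ for the set of mixed words that start in pair $k$.
\end{defn}

The order $\prec$ lists the left entries of a word by increasing index, followed by the right entries by decreasing index. Let $\BNC(\chi)$ be the set of partitions that are non-crossing for $\prec$. A block is \emph{interior} if it lies $\prec$-between two elements of another block, and \emph{exterior} otherwise. Regarding blocks as subwords, the cumulants $\kappa$ and $\K$ are defined recursively by
\begin{equation}\label{eq:mc}
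\psi(a_1\cdots a_n)=\sum_{\pi\in\BNC(\chi)}\prod_{V\in\pi}\kappa(V),\qquad
\varphi(a_1\cdots a_n)=\sum_{\pi\in\BNC(\chi)}\ \prod_{V\text{ interior}}\kappa(V)\prod_{V\text{ exterior}}\K(V).
\end{equation}
If $\varphi=\psi$ then $\K=\kappa$, so each general identity for $\K$ contains one for $\kappa$. Interchanging $\ell$ and $r$ reverses $\prec$ and changes no cumulant.

The family $\Gamma$ is \emph{c-bi-free} if its joint distributions are those of left and right operators on a c-free product of two-state vector spaces \cite[Definition 3.4]{GS}. This notion enters only through the first part of the next theorem. The last part is a case of the formula for products as entries, which in the free setting is due to Krawczyk and Speicher \cite{KS2000}.

\begin{thm}[{\cite[Theorem 4.1, Proposition 4.16, Theorem 4.22]{GS}}]\label{thm:GS}\leavevmode
\begin{enumerate}[$\quad(1)$]
\item The family $\Gamma$ is c-bi-free if and only if $\kappa(W)=\K(W)=0$ for every mixed word $W$.
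\item If $|W|\geq2$ and some entry of $W$ is $1$, then $\kappa(W)=\K(W)=0$.
\item Let $u,u'$ be consecutive entries of $Z$ with the same labels, and let $Z'$ be obtained by replacing them with $uu'$. Then $\K(Z')-\K(Z)$ is the sum of those terms in the second formula of \eqref{eq:mc} for $Z$ whose partition has two blocks and separates $u$ from $u'$.
\end{enumerate}
\end{thm}

\subsection{Single-variable transforms}

A \emph{Pick function} is an analytic function $f$ on $\bC\setminus\bR$ with $f(\bar z)=\overline{f(z)}$ and $\im f\geq0$ on $\bC^+$. It is \emph{sublinear} if $f(iy)/y\to0$ as $y\to\infty$. Equivalently,
\begin{equation}\label{eq:nev}
-f(z)=\eta+\int_\bR\frac{1+sz}{z-s}\,d\rho(s)
\end{equation}
for a unique $\eta\in\bR$ and finite positive measure $\rho$, and then $f(z)=o(|z|)$ non-tangentially.

For a probability measure $\sigma$ on $\bR$, put $G_\sigma(z)=\int(z-s)^{-1}d\sigma(s)$ and $F_\sigma=1/G_\sigma$. The map $\sigma\mapsto F_\sigma-\mathrm{id}$ is a bijection onto the sublinear Pick functions. It turns weak convergence into pointwise convergence and the Boolean convolution $\uplus$ into addition. For each $\alpha>0$, the inverse $F_\sigma^{-1}$ exists on $\Gamma_{\alpha,\beta}=\{x+iy:|x|<\alpha|y|,\ |y|>\beta\}$ when $\beta$ is large, and $F_\sigma^{-1}-\mathrm{id}$ linearizes $\boxplus$. Free convolution semigroups are weakly continuous, and the $n$-th free roots of a fixed measure tend to $\delta_0$ (see \cite{BV1993}). An array $\{\sigma_{nk}\}$ of probability measures is \emph{infinitesimal} if $\max_k\sigma_{nk}(\{|s|>\varepsilon\})\to0$ for all $\varepsilon>0$.

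\begin{thm}\label{thm:scalar}\leavevmode
\begin{enumerate}[$\quad(1)$]
\item \textup{(Subordination; see \cite{BB2007}.)} Given sublinear Pick functions $q_1,q_2$, there is a unique pair $\omega_1,\omega_2$ such that each $\omega_k-\mathrm{id}$ is a sublinear Pick function, $\omega_1=\mathrm{id}+q_2\circ\omega_2$, and $\omega_2=\mathrm{id}+q_1\circ\omega_1$.
\item \textup{(\cite[Theorem 3.5]{W2011}.)} For an infinitesimal array on $\bR$ and $c_n\in\bR$, the sequence $\delta_{c_n}\uplus\sigma_{n1}\uplus\cdots\uplus\sigma_{nk_n}$ converges weakly if and only if $\delta_{c_n}\boxplus\sigma_{n1}\boxplus\cdots\boxplus\sigma_{nk_n}$ does.
\end{enumerate}
\end{thm}

\section{Reduced cumulant criteria for c-bi-free independence}\label{sec:cumulants}

Three non-degeneracy conditions appear in the statement to be proved.

\begin{defn}\leavevmode
\begin{enumerate}[$\quad(1)$]
\item A pair is \emph{linked} if its faces are not classically independent for $\varphi$. This means that, for some word from the pair, $\varphi(a_1\cdots a_n)\neq\varphi(L)\varphi(R)$, where $L$ and $R$ are the ordered products of the left and of the right entries.
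\item A functional $\theta$ is \emph{regular} on a face $\B$ if either $\theta|_\B$ is not multiplicative, or $\theta(bz)=\theta(b)\theta(z)$ for all $b\in\B$ and $z\in\A$.
\item A face is \emph{rich} if it is spanned by idempotents $p$ with $(\varphi(p),\psi(p))\notin\{(0,1),(1,0)\}$.
\end{enumerate}
\end{defn}

One non-zero $\varphi$-covariance between its faces makes a pair linked. By the Cauchy-Schwarz inequality, a state is regular on every unital $*$-subalgebra. A finite-dimensional C$^*$-algebra on which $\varphi$ and $\psi$ restrict to faithful states is rich.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a family of pairs of algebras in $(\A,\varphi,\psi)$.
\begin{enumerate}[$\quad(1)$]
\item Suppose every pair is linked. Then $\Gamma$ is c-bi-free if and only if $\K$ vanishes on all mixed words.
\item Suppose $\varphi$ and $\psi$ are regular on every face. Then $\Gamma$ is c-bi-free if and only if $\kappa$ and $\K$ vanish on all sufficiently long mixed words.
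\item Suppose every pair is linked and neither $\varphi$ nor $\psi$ is multiplicative on any face. Then $\Gamma$ is c-bi-free if and only if $\K$ vanishes on all sufficiently long mixed words.
\item Suppose every face is rich, or $\varphi$ and $\psi$ are states on a C$^*$-algebra $\A$ and the faces are C$^*$-subalgebras. Then $\Gamma$ is c-bi-free if and only if, for infinitely many $n$, both $\kappa$ and $\K$ vanish on the mixed words of lengths $n$ and $n+1$.
\end{enumerate}
More precisely, fix $k\in K$. If pair $k$ satisfies one of the four hypotheses and the corresponding vanishing condition holds on $\W_k$, then $\kappa$ and $\K$ vanish on $\W_k$.
\end{thm}

The last assertion applies to an arbitrary family, since different reductions may be used for different pairs. By Theorem \ref{thm:GS}(1) it implies the others, so it is all that must be proved. By symmetry, it suffices to consider words that start in $\A_{k,\ell}$. It is essential that the entries range over the faces and not merely over generators.

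\subsection{A splitting identity}

In the following lemma, juxtaposed subwords of $Z$ denote the subword on their union.

\begin{lem}\label{lem:split}
Let $Z$ be a word which, listed in the order $\prec$, reads $XWY$ with $X$ and $W$ non-empty. Suppose the $\prec$-last entry of $X$ and the $\prec$-first entry of $W$ are consecutive in $Z$ and lie in the same left face. Let $Z'$ be obtained by multiplying them. Then
\begin{equation}\label{eq:split}
\K(Z')-\K(Z)=\sum_{WY=PS}\kappa(P)\K(XS)+\K(X)\K(WY)+\sum_{X=X_1X_2}\kappa(X_2)\K(X_1WY),
\end{equation}
where the sums run over splittings into two non-empty $\prec$-intervals.
\end{lem}

\begin{proof}
In a bi-non-crossing partition with two blocks, the block that misses the $\prec$-first entry is a $\prec$-interval. If the two given entries are separated, this interval begins where $W$ begins or ends where $X$ ends. It is interior unless it equals $WY$. Now apply Theorem \ref{thm:GS}(3).
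\end{proof}

The lemma will mostly be applied as follows. Let $W=(a_1,\dots,a_n)$ start in $\A_{k,\ell}$, and let $E=(E',x,E'')$ be a word from pair $k$ whose last left entry is $x$. Put
\[
E\star W=(E',x,a_1,E'',a_2,\dots,a_n).
\]
In the order $\prec$ this word reads $XWY$, where $X$ consists of the left entries of $E$ and $Y$ of the right ones. Thus \eqref{eq:split} holds for $Z=E\star W$, with $XY=E$, and every word occurring in it starts in pair $k$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}[$\quad(1)$]
\item A pair is linked if and only if $\K(E)\neq0$ for some two-sided word $E$ from this pair.
\item If $\varphi$ is not multiplicative on a face, then $\K(X)\neq0$ for arbitrarily long words $X$ from this face.
\item If $\varphi(az)=\varphi(a)\varphi(z)$ for all $z\in\A$, then $\K$ vanishes on every word of length at least two with first entry $a$.
\end{enumerate}
Assertions $(2)$ and $(3)$ also hold for $\psi$ and $\kappa$.
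\end{lem}

\begin{proof}
(1) In \eqref{eq:mc}, the partitions without a two-sided block contribute $\varphi(L)\varphi(R)$. Every other partition has a two-sided exterior block, because a block surrounding a two-sided block is two-sided. Induction on the length gives the claim.

(2) Some word of length two from the face has a non-zero cumulant. If $X$ were a longest such word, then \eqref{eq:split} for $X\star X$ would reduce to $0=\K(X)^2$.

(3) By Theorem \ref{thm:GS}(2), we may assume that $\varphi(a)=0$. The block containing the first entry is always exterior and begins with $a$, so the claim follows from \eqref{eq:mc} by induction.
\end{proof}

\subsection{Omitting the $(\ell,r)$-cumulants}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $E$ be a shortest two-sided word from pair $k$ with $\K(E)\neq0$. We show by induction on $|W|$ that $\kappa(W)=0$ for each mixed word $W$ starting in $\A_{k,\ell}$. Apply \eqref{eq:split} to $E\star W$.

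Since $\K$ vanishes on $\W_k$, only the first sum remains, and only its terms in which $S$ comes from pair $k$. In such a term $P$ is mixed. If $P$ is a proper part of $W$, then $\kappa(P)=0$ by induction. If $P$ properly contains $W$, then $XS$ is a two-sided word shorter than $E$, so $\K(XS)=0$. What is left is $\kappa(W)\K(E)=0$.
\end{proof}

\subsection{Omitting finitely many orders}

\begin{lem}\label{lem:long}
Let $N\geq1$, and consider the mixed words that start in $\A_{k,\ell}$.
\begin{enumerate}[$\quad(1)$]
\item Suppose $\psi$ is not multiplicative on $\A_{k,\ell}$. If $\kappa$ vanishes on those words whose first $N$ entries lie in $\A_{k,\ell}$, then it vanishes on all of them.
\item Suppose $\varphi$ is not multiplicative on $\A_{k,\ell}$. If $\kappa$ vanishes on all of these words and $\K$ vanishes on those of length at least $N$, then $\K$ vanishes on all of them.
\end{enumerate}
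\end{lem}

\begin{proof}
(1) For such a word $W$, let $t(W)$ count the entries that $\prec$-follow the $\prec$-last entry from a pair other than $k$. Let $i(W)$ be the length of the initial run of entries in $\A_{k,\ell}$. Suppose the claim fails. Among the words with $\kappa(W)\neq0$, first minimize $t(W)$ and then maximize $i(W)$, which is less than $N$.

By Lemma \ref{lem:basic}(2), there is a word $X$ from $\A_{k,\ell}$ with $|X|\geq N$ and $\kappa(X)\neq0$. Apply \eqref{eq:split} for $\kappa$ to $X\star W$. The left side vanishes by hypothesis, and so does $\kappa(XS)$ when $S$ has an entry from another pair. For every other $S$, the word $P$ is mixed and $t(P)<t(W)$, so $\kappa(P)=0$. Finally, $t(X_1W)=t(W)$ and $i(X_1W)>i(W)$, so $\kappa(X_1W)=0$. Hence $\kappa(X)\kappa(W)=0$, a contradiction.

(2) Let $W$ be a longest such word with $\K(W)\neq0$, and take $X$ from $\A_{k,\ell}$ with $|X|\geq N$ and $\K(X)\neq0$. In \eqref{eq:split} for $X\star W$, the left side and the last sum vanish. In each term of the first sum, either $P$ is mixed or $XS$ is mixed and long, so that sum vanishes too. Hence $\K(X)\K(W)=0$, a contradiction.
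\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Treat $\kappa$ first and then $\K$. In each case use Lemma \ref{lem:basic}(3) if the functional concerned is multiplicative on $\A_{k,\ell}$, and Lemma \ref{lem:long} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose $\K$ vanishes on the words in $\W_k$ of length at least $N$.

We first find a two-sided word $E$ from pair $k$ with $\K(E)\neq0$ and at least $N$ left entries. If none exists, use Lemma \ref{lem:basic}(1) to choose a two-sided word $W$ from pair $k$ with $\K(W)\neq0$ and as many left entries as possible. Take $X$ from $\A_{k,\ell}$ with $|X|\geq N$ and $\K(X)\neq0$. Form $Z$ by inserting $X$ just before the first left entry of $W$. The words $Z$, $Z'$, $XS$, and $X_1W$ in \eqref{eq:split} are two-sided and have more left entries than $W$. Thus $\K(X)\K(W)=0$, which is absurd.

Among all such words $E$, fix one with the fewest right entries. Let $W$ be a mixed word whose first $N$ entries lie in $\A_{k,\ell}$. We show that $\kappa(W)=0$ by induction on $|W|$, applying \eqref{eq:split} to $E\star W$. Every mixed word to which $\K$ is applied has length at least $N$. Hence only the terms of the first sum with $S$ from pair $k$ remain, and in these $P$ is mixed. If $P$ is a proper part of $W$, it contains the first $N$ entries of $W$, so $\kappa(P)=0$ by induction. If $P$ properly contains $W$, then $XS$ is two-sided, with the same left entries as $E$ and fewer right entries, so $\K(XS)=0$. Therefore $\kappa(W)\K(E)=0$.

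The two parts of Lemma \ref{lem:long} now finish the proof.
\end{proof}

\subsection{Two consecutive orders}

\begin{lem}\label{lem:coeff}
Let $x,y\in\bC$ with $(x,y)\neq\pm(1,-1)$, let $\Delta(z)=\sqrt{1-2xz+z^2}$ with $\Delta(0)=1$, and write
\[
g(z)=\frac{2}{1-yz+\Delta(z)}=\sum_{j\geq0}g_jz^j.
\]
Then $g_j=g_{j+1}=0$ for only finitely many $j$. If $x=y$, this never happens.
\end{lem}

\begin{proof}
If $x^2=1$, then $g_j=((x+y)/2)^j\neq0$. Assume $x^2\neq1$, so that $\Delta$ has two distinct branch points. Both are branch points of $g$, since $\Delta=2/g-1+yz$. The identity
\[
(1-yz)^2-\Delta^2=z\big(2(x-y)+(y^2-1)z\big)
\]
shows that $g$ has at most one other singularity, a simple pole. At a branch point, the leading singular term of $g$ has half-integer exponent, so it cannot have the same order as a pole. Singularity analysis \cite[Theorem VI.5]{FS} therefore gives
\[
g_j=R^{-j}j^{-a}\Big(\sum_ic_i\zeta_i^{\,j}+o(1)\Big),
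\]
where $R>0$, $a\in\bR$, and the sum has one or two terms, with $c_i\neq0$ and distinct $\zeta_i$ of modulus one. The values of this sum at $j$ and $j+1$ form a vector bounded away from zero. This proves the first claim.

If $x=y$ and $\Delta=\sum d_jz^j$, the same identity gives $2d_{j+2}=(1-x^2)g_j$. From $(1-2xz+z^2)\Delta'=(z-x)\Delta$ we obtain
\[
(j+1)d_{j+1}=(2j-1)xd_j-(j-2)d_{j-1}.
\]
Two consecutive zeros among $d_2,d_3,\dots$ would thus force $d_2=0$, whereas $2d_2=1-x^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
In the C$^*$-case, pass to $\A^{**}$ and replace the faces by their weak$^*$ closures. The vanishing condition persists because cumulants are separately weak$^*$ continuous. The projections now span a norm-dense subspace of each face.

Suppose $W=(p,T)$ is a shortest word in $\W_k$ at which $\kappa$ or $\K$ is non-zero, and say it starts in $\A_{k,\ell}$. By linearity and continuity we may take $p$ to be an idempotent. When $\K(W)\neq0$, we may also assume $(\varphi(p),\psi(p))\notin\{(0,1),(1,0)\}$. For rich faces this is the definition. In the C$^*$-case $p$ is a projection, and $\varphi(p)\in\{0,1\}$ is excluded by Lemma \ref{lem:basic}(3) and the Cauchy-Schwarz inequality.

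For a non-empty subword $S$ of $T$, let $p^jS$ be $S$ preceded by $j\geq1$ left entries equal to $p$. Lemma \ref{lem:split} with $X=(p)$ gives
\begin{equation}\label{eq:rec}
\K(p^jS)-\K(p^{j+1}S)=\varphi(p)\K(p^jS)+\sum_{i=1}^j\kappa(p^i)\K(p^{j+1-i}S)+\sum_{S=S_1S_2}\kappa(p^jS_1)\K(pS_2).
\end{equation}
Let $S$ be a proper subword of $T$ with an entry from another pair. By minimality, $\kappa(pS)=\K(pS)=0$. The version of \eqref{eq:rec} for $\kappa$ then gives $\kappa(p^jS)=0$ for all $j$, by induction on $|S|$ and $j$. It follows that the last sum in \eqref{eq:rec} vanishes when $S=T$.

The series $\mathcal{R}(z)=\sum_{i\geq1}\kappa(p^i)z^{i-1}$ satisfies $z\mathcal{R}^2+(1-z)\mathcal{R}=\psi(p)$, again by Lemma \ref{lem:split}. Hence $2z\mathcal{R}=z-1+\Delta$ with $x=1-2\psi(p)$. With $y=1-2\varphi(p)$, the recursion \eqref{eq:rec} becomes
\[
\sum_{j\geq0}\K(p^{j+1}T)z^j=\frac{\K(W)}{1-z+\varphi(p)z+z\mathcal{R}(z)}=\K(W)\,g(z).
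\]
The same formula holds for $\kappa$, with $y=x$. Since $p^{j+1}T$ has length $|W|+j$, the hypothesis forces $g_j=g_{j+1}=0$ for infinitely many $j$. This contradicts Lemma \ref{lem:coeff}.
\end{proof}

\begin{rem}
When $\varphi=\psi$, the last assertion of Lemma \ref{lem:coeff} gives a finite statement. For faces as in Theorem \ref{thm:main}(4), if the mixed $(\ell,r)$-cumulants of two consecutive orders vanish, then so do those of all lower orders. We do not know whether part (4) holds for arbitrary faces with regular functionals.
\end{rem}

\subsection{Sharpness and the one-faced case}

Examples will be built on the unital free product of all the faces. Choose a complement of $\bC1$ in each face. Call a word \emph{reduced} if its entries lie in these complements and consecutive entries come from different faces. The free product is the direct sum of $\bC1$ and the corresponding tensor products, and \eqref{eq:mc} is triangular with respect to length. Hence any multilinear prescription of $\kappa$ and $\K$ on reduced words comes from a unique pair $(\varphi,\psi)$.

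\begin{prop}\label{prop:sharp}
Let $|K|\geq2$, let all faces have dimension at least two, and let unital functionals $\varphi_k,\psi_k$ on $\A_{k,\ell}*\A_{k,r}$ be given. If some pair $k_0$ is not linked, then these functionals have extensions $\varphi,\psi$ for which all mixed cumulants $\K$ vanish but $\Gamma$ is not c-bi-free.
\end{prop}

\begin{proof}
On reduced words from a single pair, prescribe the given cumulants. On mixed reduced words, prescribe $\kappa=\K=0$ with one exception: $\kappa(x,y,z)$ is a non-zero trilinear form in $x\in\A_{k_0,\ell}$, $y\in\A_{k_0,r}$, and $z$ in a fixed face of another pair. Then $\Gamma$ is not c-bi-free.

Call a word \emph{exceptional} if its $\prec$-first entry is in $\A_{k_0,\ell}$ and its $\prec$-last entry is in $\A_{k_0,r}$, as is the case for $(x,y,z)$. We claim that each mixed word $W$ has $\K(W)=0$, and that $\kappa(W)=0$ unless $W$ is exceptional. We argue by induction on $|W|$. By Theorem \ref{thm:GS}(2) and the prescription, we may assume that $W$ has consecutive entries $u,u'$ in one face, say of pair $k$. Multiplying them gives a shorter mixed word, which is exceptional exactly when $W$ is. So only the two-block terms of Theorem \ref{thm:GS}(3) need attention. In each of them both blocks meet pair $k$, so at least one is mixed. A block that is a $\prec$-interval has $u$ or $u'$ as an endpoint.

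In a non-zero term for $\K$, the mixed block must be interior and exceptional, and the exterior block must come from pair $k$. Then $k=k_0$ and the exterior block is two-sided, so its cumulant is zero by Lemma \ref{lem:basic}(1). Thus $\K(W)=0$.

Now let $W$ be non-exceptional, and consider a non-zero term for $\kappa$. Its mixed blocks are exceptional. If one block is interior, the other has the same endpoints as $W$ and so comes from pair $k$. The interior block is then exceptional, so $k=k_0$ and the exterior block is two-sided. If both blocks are intervals, one is exceptional, so $k=k_0$; the other is one-sided and hence comes from pair $k_0$. Either way $W$ is exceptional, a contradiction.
\end{proof}

\begin{exam}
Single orders do not suffice in Theorem \ref{thm:main}. Let $\A=\bC[\mathbb{Z}_2]$, let $\varphi=\psi$ be the canonical trace, and take two pairs with all faces equal to $\A$. The hypotheses on the pairs in all four parts hold, and by parity all cumulants of odd order at least three vanish. However, the generator gives a non-zero mixed cumulant of order two.
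\end{exam}

\begin{exam}
Regularity cannot be dropped from part (2). Take two pairs with faces $\bC[\varepsilon_{k,s}]/(\varepsilon_{k,s}^2)$, and let $\varphi=\psi$. On reduced words in the generators, prescribe $\kappa=0$, except that $\kappa(W_0)=1$ for $W_0=(\varepsilon_{1,\ell},\varepsilon_{2,\ell},\varepsilon_{2,r},\varepsilon_{1,r})$. By induction and Theorem \ref{thm:GS}(3), a non-reduced word in the generators could only receive a contribution from two copies of $W_0$, one nested in the middle of the other. The $\prec$-adjacent entries from different copies then lie in different faces, so there is no such contribution. Thus all cumulants of order greater than four vanish, but the pairs are not bi-free.
\end{exam}

Bo\.zejko and Bryc \cite{BBr} call subalgebras \emph{$(\varphi|\psi)$-free} if their mixed c-free cumulants vanish. They show that this agrees with c-freeness for subalgebras that are already $\psi$-free. The first part of the next result shows that $\psi$-freeness is usually automatic. The second part needs no hypothesis on $\psi$.

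\begin{cor}
Let $\{\A_k\}_{k\in K}$ be unital subalgebras of $\A$.
\begin{enumerate}[$\quad(1)$]
\item If they are $(\varphi|\psi)$-free and $\varphi$ is multiplicative on none of them, then they are $\psi$-free, and hence c-free.
\item They are $\psi$-free if and only if their mixed free cumulants of all sufficiently large orders vanish.
\end{enumerate}
\end{cor}

\begin{proof}
Regard all entries as left entries, and let $W=(a_1,\dots,a_n)$ be mixed with $a_1\in\A_k$.

(1) Choose $x,y\in\A_k$ with $\K(x,y)\neq0$. By induction on $n$, equation \eqref{eq:split} with $X=(x)$ and $Y=(y)$ reduces to $\kappa(W)\K(x,y)=0$.

(2) Necessity is Speicher's theorem. For sufficiency, use Lemma \ref{lem:long}(1) if $\psi$ is not multiplicative on $\A_k$. Otherwise, all cumulants of order at least two from $\A_k$ vanish. Suppose $W$ is a longest mixed word starting in $\A_k$ with $\kappa(W)\neq0$. Then \eqref{eq:split} with $X=(a_1)$ and $Y=(a_2,\dots,a_n)$ reduces to $\kappa(W)^2=0$, a contradiction.
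\end{proof}

\section{The additive c-bi-free convolution of arbitrary laws}\label{sec:convolution}

This section constructs $\bbc$ with no assumption on supports or moments.

\subsection{Quasi-laws and their transforms}

\begin{defn}
A \emph{quasi-law} is a bilinear form $\mu$ on the bounded Borel functions on $\bR$ for which there are probability measures $\mu^{(1)},\mu^{(2)}$ with
\[
\mu(f,1)=\int f\,d\mu^{(1)},\qquad\mu(1,g)=\int g\,d\mu^{(2)},\qquad|\mu(f,g)|\leq\|f\|_{L^2(\mu^{(1)})}\|g\|_{L^2(\mu^{(2)})}.
\]
The set of quasi-laws is denoted by $\cQ$. \emph{Weak convergence} means convergence on bounded continuous $f,g$. The Cauchy transform is $G_\mu(z,w)=\mu((z-\cdot)^{-1},(w-\cdot)^{-1})$.
\end{defn}

A probability measure on $\bR^2$ is a quasi-law via $\int f(s)g(t)\,d\mu(s,t)$. By tightness of the marginals, a weak limit in $\cQ$ of probability measures is a probability measure, and the convergence is the usual one. Further examples are the Kirkwood-Dirac distributions $\langle f(a)g(b)\xi,\xi\rangle$ of self-adjoint operators $a,b$ that need not commute.

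We work with \emph{triples} $\tf=(f_1(z),f_2(w),f_{12}(z,w))$ of analytic functions. They are added componentwise and composed by
\[
\tf\circ\tg=\big(f_1\circ g_1,\ f_2\circ g_2,\ f_{12}(g_1,g_2)\,g_{12}\big),
\]
with identity $\tI=(z,w,1)$. This is the calculus on upper triangular $2\times2$ matrices that Belinschi, Bercovici, Gu, and Skoufranis \cite{BBGS} used for bi-free and c-bi-free subordination. We add a positivity condition to it.

\begin{defn}
Let $\cP$ be the set of triples such that $f_1,f_2$ are sublinear Pick functions, $f_{12}$ is analytic on $(\bC\setminus\bR)^2$, and the following Hermitian kernel $N_\tf$ on the disjoint union of two copies of $\bC\setminus\bR$ is positive semi-definite. On the $j$-th copy,
\[
N_\tf(z,z')=\frac{f_j(z)-f_j(\overline{z'})}{z-\overline{z'}}.
\]
For $z$ in the first copy and $w$ in the second, $N_\tf(z,w)=f_{12}(z,\bar w)$.
\end{defn}

We have $N_\tI=1$. Also, $N_{\tf\circ\tg}$ is the pointwise product of $N_\tg$ with the pull-back of $N_\tf$ by $(g_1,g_2)$. By the Schur product theorem, $\cP$ is a convex cone and $\tf\circ\tg\in\cP$ whenever $\tf\in\cP$ and $\tg\in\tI+\cP$. The $2\times2$ minors of $N_\tf$ give
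\begin{equation}\label{eq:cs}
|f_j'(z)|\leq\frac{\im f_j(z)}{\im z}\qand|f_{12}(z,w)|^2\leq\frac{\im f_1(z)}{\im z}\cdot\frac{\im f_2(w)}{\im w}.
\end{equation}
With Harnack's inequality, this shows that a sequence in $\cP$ is a normal family as soon as its first two components are bounded along a convergent sequence of points in $\bC^+$.

For $\mu\in\cQ$, define
\[
\tF_\mu=\big(F_{\mu^{(1)}}(z),\ F_{\mu^{(2)}}(w),\ F_{\mu^{(1)}}(z)F_{\mu^{(2)}}(w)G_\mu(z,w)\big)\qand\tH_\mu=\tF_\mu-\tI.
\]
Also put $e_z(s)=\sqrt{1+s^2}/(z-s)$.

\begin{lem}\label{lem:param}\leavevmode
\begin{enumerate}[$\quad(1)$]
\item Let $f_j$ be given by \eqref{eq:nev} with parameters $(\eta_j,\rho_j)$. Then $\tf\in\cP$ if and only if $f_{12}(z,w)=B(e_z,e_w)$ for a bilinear form $B$ of norm at most one on $L^2(\rho_1)\times L^2(\rho_2)$. The form $B$ is unique.
\item The map $\mu\mapsto\tH_\mu$ is a bijection from $\cQ$ onto $\cP$. Moreover, $\mu_n\to\mu$ weakly if and only if $\tH_{\mu_n}\to\tH_\mu$ pointwise.
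\end{enumerate}
\end{lem}

\begin{proof}
(1) On the $j$-th copy, $N_\tf(z,z')=\langle e_z,e_{z'}\rangle_{L^2(\rho_j)}$. The functions $e_z$ span a dense subspace, by Stieltjes inversion. A block kernel with these diagonal blocks is positive semi-definite exactly when its off-diagonal block is implemented by a contraction between the two spaces. Since $\overline{e_w}=e_{\bar w}$, this is the claim.

(2) Fix the marginals. A quasi-law with these marginals is the same as a bilinear form of norm at most one on the subspaces of mean-zero functions. The functions
\[
u_z^{(j)}(s)=\frac{F_{\mu^{(j)}}(z)}{z-s}-1
\]
span a dense subspace of the mean-zero functions in $L^2(\mu^{(j)})$. A direct computation shows that their Gram kernel is the $j$-th diagonal block of $N_{\tH_\mu}$, and that $\mu(u_z^{(1)},u_w^{(2)})$ is the third component of $\tH_\mu$. The argument of (1) now gives the bijection.

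Weak convergence clearly implies pointwise convergence. Conversely, pointwise convergence gives weak convergence of the marginals and convergence of $\mu_n$ on linear combinations of resolvents. A bounded continuous $f$ can be approximated in $L^2(\mu^{(j)})$ by such a combination $f'$, and $\|f-f'\|_{L^2(\mu_n^{(j)})}\to\|f-f'\|_{L^2(\mu^{(j)})}$. The bound in the definition of a quasi-law completes the proof.
\end{proof}

By \eqref{eq:cs}, the third component of $\tF_\nu$ tends to $1$ as $z,w\to\infty$ non-tangentially. Hence $\tF_\nu^{-1}$ exists on $\Gamma_{\alpha,\beta}^2$ for large $\beta$. Identities involving inverses are understood on such sets. These sets meet all four components of $(\bC\setminus\bR)^2$, so identities between globally defined triples continue analytically. Define
\[
\tC_{(\mu,\nu)}=\tH_\mu\circ\tF_\nu^{-1}\qand\tC_\nu=\tC_{(\nu,\nu)}=\tI-\tF_\nu^{-1}.
\]
These two triples determine $(\mu,\nu)$. If $\tC_{(\mu,\nu)}=(C_1,C_2,C_{12})$, then
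\[
\Phi_{(\mu,\nu)}(z,w)=-\frac{C_1(z)}{z}-\frac{C_2(w)}{w}+C_{12}(z,w)
\]
is the c-bi-free partial Voiculescu transform of \cite[Definition 6.15]{GS}, and $\phi_\nu=\Phi_{(\nu,\nu)}$ is the bi-free one. Non-tangential limits in one variable recover the three components from $\Phi_{(\mu,\nu)}$.

\subsection{Construction of the convolution}

\begin{lem}\label{lem:sub}
Given $\tQ_1,\tQ_2\in\cP$, there exist $\tw_1,\tw_2\in\tI+\cP$ with
\[
\tw_1=\tI+\tQ_2\circ\tw_2\qand\tw_2=\tI+\tQ_1\circ\tw_1.
\]
If $\tQ_1=\tQ_2$, then one may take $\tw_1=\tw_2$.
\end{lem}

\begin{proof}
Theorem \ref{thm:scalar}(1) supplies the first two components of each $\tw_k$. Let $q_k$ be the pull-back of $N_{\tQ_k}$ by these components, a positive semi-definite kernel. On either copy of $\bC\setminus\bR$, the kernels $n_k$ of the components already constructed satisfy
\[
n_1=1+q_2n_2\qand n_2=1+q_1n_1,
\]
so $(1-q_1q_2)n_1=1+q_2$. At points $(z,z)$ we have $n_1\geq1$ and $q_2\geq0$, hence $q_1q_2<1$. By the Cauchy-Schwarz inequality, $|q_1q_2|<1$ at every pair of points of the disjoint union. Therefore
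\[
n_1=(1+q_2)\sum_{m\geq0}(q_1q_2)^m\qand n_2=(1+q_1)\sum_{m\geq0}(q_1q_2)^m
\]
extend the two kernels to the disjoint union and satisfy the same two equations. By the Schur product theorem, each $n_k-1$ is positive semi-definite. The off-diagonal blocks define the third components. The final claim follows from the uniqueness in Theorem \ref{thm:scalar}(1).
\end{proof}

The formula for $\tH_\mu$ below is the two-variable form of the one with which Belinschi \cite{B2008} extended the c-free convolution to unbounded supports.

\begin{thm}\label{thm:conv}
Given $(\mu_k,\nu_k)\in\cQ^2$ for $1\leq k\leq n$, there is a unique $(\mu,\nu)\in\cQ^2$ such that
\[
\tC_{(\mu,\nu)}=\sum_k\tC_{(\mu_k,\nu_k)}\qand\tC_\nu=\sum_k\tC_{\nu_k}.
\]
Moreover, there exist $\tw_k\in\tI+\cP$ with
\begin{equation}\label{eq:sub}
\tF_\nu=\tF_{\nu_k}\circ\tw_k,\qquad\tH_\mu=\sum_k\tH_{\mu_k}\circ\tw_k,\qquad\tH_\nu=\sum_k\tH_{\nu_k}\circ\tw_k.
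\end{equation}
\end{thm}

\begin{proof}
For $n=2$, apply Lemma \ref{lem:sub} with $\tQ_k=\tH_{\nu_k}$. By Lemma \ref{lem:param}, the last two formulae of \eqref{eq:sub} define quasi-laws $\mu$ and $\nu$. Then $\tF_\nu=\tw_1+\tw_2-\tI=\tF_{\nu_k}\circ\tw_k$, and composing with $\tF_\nu^{-1}$ gives additivity.

For general $n$, existence follows by induction. Take $\tw_k$ from the case of two summands, the $k$-th and the convolution of the rest. Then $\tw_k=\tF_{\nu_k}^{-1}\circ\tF_\nu$, and \eqref{eq:sub} follows by composing the additive identities with $\tF_\nu$.
\end{proof}

We write $(\mu,\nu)=(\mu_1,\nu_1)\bbc\cdots\bbc(\mu_n,\nu_n)$. The operation is commutative and associative, and it induces the c-free convolution on marginals. For compactly supported probability measures, the coefficients of $\Phi_{(\mu_k,\nu_k)}$ at infinity are the conditional cumulants \cite[Corollary 5.7]{GS}. The coefficients of $G_\mu$ are then the moments of the sum of c-bi-free pairs, so this operation extends that of \cite{GS}.

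The next result answers the question from \cite{GSb}, already in the bi-Boolean case $\nu_k=\delta_{(0,0)}$.

\begin{prop}\label{prop:signed}
Let $\sigma$ be the standard semicircle law, let $\mu_1$ be its image under $s\mapsto(s,s)$, and let
\[
(\mu,\delta_{(0,0)})=(\mu_1,\delta_{(0,0)})\bbc(\delta_{(1,0)},\delta_{(0,0)}).
\]
Then $G_\mu$ is not the Cauchy transform of a finite signed measure on $\bR^2$.
\end{prop}

\begin{proof}
Here $\tH_\mu=\tH_{\mu_1}+(-1,0,0)$. Thus $\mu^{(2)}=\sigma$, the marginal $\tau=\mu^{(1)}$ satisfies $F_\tau=F_\sigma-1$, and
\[
F_\tau(z)F_\sigma(w)G_\mu(z,w)=\frac{F_\sigma(z)-F_\sigma(w)}{z-w}.
\]
Rearranging gives
\[
(z-w)G_\mu(z,w)-G_\sigma(w)+G_\tau(z)=G_\tau(z)G_\sigma(w).
\]
By Stieltjes inversion, $\tau$ has density $\sqrt{4-s^2}/(2\pi(2-s))$ on $(-2,2)$.

Suppose a finite signed measure $m$ has Cauchy transform $G_\mu$. Then $m$ agrees with $\mu$ on products of functions in $C_0(\bR)$, so it is supported in $[-2,2]^2$ and has marginals $\tau$ and $\sigma$. The left side of the last display is then the Cauchy transform of $(s-t)\,dm(s,t)$. Consequently $(s-t)\,dm=d\tau(s)\,d\sigma(t)$, and
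\[
|m|(\bR^2)\geq\iint_{s\neq t}\frac{d\tau(s)\,d\sigma(t)}{|s-t|}=\infty,
\]
because both densities are continuous and positive near $0$.
\end{proof}

\section{Additive limit theorems and infinite divisibility}\label{sec:limit}

As in the work of Wang \cite{W2011} and of Belinschi, Popa, and Vinnikov \cite{BPV}, the limit theorem is proved by comparison with the Boolean convolution.

\subsection{Infinitesimal arrays}

Let $(\mu_{nk},\nu_{nk})\in\cQ^2$ for $1\leq k\leq k_n$, and let $u_n,v_n\in\bR^2$. Assume that both marginals of the $\nu_{nk}$ form infinitesimal arrays. Nothing is assumed about the $\mu_{nk}$. Put
\begin{gather}
(\mu_n,\nu_n)=(\delta_{u_n},\delta_{v_n})\bbc(\mu_{n1},\nu_{n1})\bbc\cdots\bbc(\mu_{nk_n},\nu_{nk_n}),\label{eq:array}\\
\tP_n=\tH_{\delta_{u_n}}+\sum_k\tH_{\mu_{nk}},\qquad\tQ_n=\tH_{\delta_{v_n}}+\sum_k\tH_{\nu_{nk}}.\notag
\end{gather}
For $\tf\in\cP$, let $m(\tf)=\im f_1(i)+\im f_2(i)$. The triple of a point mass consists of two real constants and $0$, so it is unchanged by composition and has $m=0$.

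\begin{lem}\label{lem:compare}
Suppose the marginals of $\nu_n$ converge weakly. Then, at each point of $(\bC\setminus\bR)^2$,
\[
\tH_{\mu_n}-\tP_n\circ\tF_{\nu_n}=o(1)\,m(\tP_n).
\]
Moreover, $m(\tP_n)=O(m(\tH_{\mu_n}))$. The same estimates hold with $(\nu_n,\tQ_n)$ in place of $(\mu_n,\tP_n)$.
\end{lem}

\begin{proof}
Fix $(z,w)$, and let $\tw_{nk}$ be the triples from \eqref{eq:sub}. Let $\zeta$ be the value at $z$ of the first component of $\tw_{nk}$. Then $|\im\zeta|\geq|\im z|$, and $G_{\nu_{nk}^{(1)}}(\zeta)=G_{\nu_n^{(1)}}(z)$ is bounded away from zero. For $|\zeta|>1$,
\[
\big|G_{\nu_{nk}^{(1)}}(\zeta)\big|\leq\frac1{|\zeta|-1}+\frac{\nu_{nk}^{(1)}(\{|s|>1\})}{|\im z|}.
\]
So, for large $n$, these points lie in a compact subset of $\bC\setminus\bR$ independent of $n$ and $k$. The same holds for the second components.

By infinitesimality and \eqref{eq:cs}, $\tH_{\nu_{nk}}\to0$ locally uniformly and uniformly in $k$. By \eqref{eq:cs} again, $\tF_{\nu_n}$ is bounded at $(z,w)$. The identity $\tF_{\nu_n}=\tw_{nk}+\tH_{\nu_{nk}}\circ\tw_{nk}$ therefore gives $\max_k|\tw_{nk}-\tF_{\nu_n}|\to0$ at $(z,w)$, in all three components.

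Let $\tf\in\cP$. By Harnack's inequality, \eqref{eq:cs}, and the Cauchy estimates, the functions $f_1'$, $f_2'$, $f_{12}$ and the first derivatives of $f_{12}$ are bounded on each compact set by a fixed multiple of $m(\tf)$. Hence, at $(z,w)$,
\[
|\tH_{\mu_{nk}}\circ\tw_{nk}-\tH_{\mu_{nk}}\circ\tF_{\nu_n}|\leq\varepsilon_n\,m(\tH_{\mu_{nk}}),
\]
where $\varepsilon_n\to0$ does not depend on $k$. Taking $z=w=i$, Harnack's inequality also gives $m(\tH_{\mu_{nk}})\leq C\,m(\tH_{\mu_{nk}}\circ\tw_{nk})$ for large $n$. Sum both estimates over $k$ and use \eqref{eq:sub}. The proof for $\nu_n$ is identical.
\end{proof}

\begin{thm}\label{thm:limit}
The sequence \eqref{eq:array} converges weakly to some $(\mu,\nu)\in\cQ^2$ if and only if $\tP_n$ and $\tQ_n$ converge pointwise to some $\tP,\tQ\in\cP$. In this case $\tC_{(\mu,\nu)}=\tP$ and $\tC_\nu=\tQ$.
\end{thm}

\begin{proof}
Suppose \eqref{eq:array} converges. By Lemma \ref{lem:compare}, $m(\tP_n)$ is bounded and $\tP_n\circ\tF_{\nu_n}\to\tH_\mu$. Hence $\{\tP_n\}$ is a normal family. Each limit point $\tP$ has a positive semi-definite kernel and satisfies $\tP\circ\tF_\nu=\tH_\mu$. Thus $\tP$ extends $\tC_{(\mu,\nu)}$. This determines $\tP$ and shows that its first two components are sublinear. The same argument applies to $\tQ_n$.

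Conversely, suppose $\tP_n\to\tP$ and $\tQ_n\to\tQ$ with $\tP,\tQ\in\cP$. The convergence is locally uniform. The first two components of $\tQ_n$ correspond to the Boolean convolutions of the marginals, so the marginals of $\nu_n$ converge weakly by Theorem \ref{thm:scalar}(2). Thus $\{\tF_{\nu_n}\}$ is a normal family with limit points in $\tI+\cP$. By Lemma \ref{lem:compare}, each limit point $\tF$ satisfies $\tF=\tI+\tQ\circ\tF$. It is therefore the inverse of $\tI-\tQ$, and so is unique. The same lemma gives $\tH_{\mu_n}\to\tP\circ\tF\in\cP$. Now apply Lemma \ref{lem:param}(2).
\end{proof}

\subsection{The L\'evy-Hin\v{c}in formula}

A pair in $\cQ^2$ is \emph{infinitely divisible} if it has an $n$-th $\bbc$-root in $\cQ^2$ for every $n$.

\begin{thm}\label{thm:LH}
For $(\mu,\nu)\in\cQ^2$, the following are equivalent:
\begin{enumerate}[$\quad(1)$]
\item The pair $(\mu,\nu)$ is infinitely divisible.
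\item It is the weak limit of a sequence \eqref{eq:array}.
\item Each of the functions $\Phi_{(\mu,\nu)}$ and $\phi_\nu$ has the form
\begin{equation}\label{eq:LH}
\frac1z\left(\eta_1+\int_\bR\frac{1+sz}{z-s}\,d\rho_1(s)\right)+\frac1w\left(\eta_2+\int_\bR\frac{1+tw}{w-t}\,d\rho_2(t)\right)+B(e_z,e_w),
\end{equation}
where $\eta_j\in\bR$, the $\rho_j$ are finite positive measures, and $B$ is a bilinear form of norm at most one on $L^2(\rho_1)\times L^2(\rho_2)$.
\item There is a weakly continuous $\bbc$-semigroup $\{(\mu_t,\nu_t)\}_{t\geq0}$ in $\cQ^2$ that starts at $(\delta_{(0,0)},\delta_{(0,0)})$ and has $(\mu_1,\nu_1)=(\mu,\nu)$.
\end{enumerate}
The parameters are unique, and every choice of the two sets of parameters occurs for exactly one pair.
\end{thm}

\begin{proof}
By Lemma \ref{lem:param}(1), assertion (3) says that $\tC_{(\mu,\nu)}$ and $\tC_\nu$ extend to elements of $\cP$, and the parameters are unique.

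Let $\tP,\tQ\in\cP$ and $t\geq0$. Lemma \ref{lem:sub} gives $\tF_t\in\tI+\cP$ with $\tF_t=\tI+t\tQ\circ\tF_t$. Define $\mu_t,\nu_t\in\cQ$ by
\[
\tF_{\nu_t}=\tF_t\qand\tH_{\mu_t}=t\tP\circ\tF_t.
\]
Then $\tC_{\nu_t}=t\tQ$ and $\tC_{(\mu_t,\nu_t)}=t\tP$, so these pairs form a semigroup. The marginals of $\nu_t$ are free convolution semigroups and hence are weakly continuous. As $t\to t_0$, the family $\tF_t$ is therefore normal, and each limit point is the inverse of $\tI-t_0\tQ$. Lemma \ref{lem:param}(2) gives weak continuity. This proves that all parameters occur and that (3) implies (4).

Clearly (4) implies (1). If (1) holds, take $n$ copies of an $n$-th root as the $n$-th row of an array. The marginals of its second coordinate are free roots of those of $\nu$, so they tend to $\delta_0$, and (2) holds. Finally, (2) implies (3) by Theorem \ref{thm:limit}.
\end{proof}

It remains to locate the quintuples of \cite[Theorem 6.28]{GS} in this description. Such a quintuple $(\eta_1,\eta_2,\rho_1,\rho_2,\rho)$ consists of two real numbers, two finite positive measures on $\bR^2$, and a finite signed measure on $\bR^2$, subject to
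\[
\frac{t\,d\rho_1}{\sqrt{1+t^2}}=\frac{s\,d\rho}{\sqrt{1+s^2}},\qquad\frac{s\,d\rho_2}{\sqrt{1+s^2}}=\frac{t\,d\rho}{\sqrt{1+t^2}},\qquad\rho(\{0\})^2\leq\rho_1(\{0\})\rho_2(\{0\}).
\]
We call it \emph{classical}. It defines the function \eqref{eq:LH} with $\rho_j$ replaced by its $j$-th marginal and $B(f,g)=\int f(s)g(t)\,d\rho(s,t)$. The following is known for the bi-free convolution.

\begin{thm}[\cite{HHW}; {\cite[Theorem 4.3]{HW}}]\label{thm:HHW}
The bi-free convolution of probability measures on $\bR^2$, defined by adding the transforms $\phi$, is a probability measure. For an infinitesimal array of such measures, with shifts, the bi-free convolutions of the rows converge weakly if and only if the classical ones do. The two limits are then infinitely divisible with the same L\'evy triplet. The transforms of the bi-freely infinitely divisible probability measures are exactly the functions given by classical quintuples.
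\end{thm}

\begin{cor}\label{cor:classical}
Let $\{\mu_{nk}\}$ and $\{\nu_{nk}\}$ be infinitesimal arrays of probability measures on $\bR^2$. The sequence \eqref{eq:array} converges weakly in $\cQ^2$ if and only if both
\[
\delta_{u_n}*\mu_{n1}*\cdots*\mu_{nk_n}\qand\delta_{v_n}*\nu_{n1}*\cdots*\nu_{nk_n}
\]
converge weakly. The possible limits are exactly the pairs $(\mu,\nu)$ for which $\Phi_{(\mu,\nu)}$ and $\phi_\nu$ are given by classical quintuples.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:limit} to the array $(\mu_{nk},\mu_{nk})$ with shifts $(u_n,u_n)$. It shows that $\tP_n$ converges in $\cP$ exactly when the bi-free convolutions of the $\mu_{nk}$ and $\delta_{u_n}$ converge, and that the limit of $\tP_n$ is the triple $\tC$ of the limit law. The same holds for $\tQ_n$. Now combine Theorems \ref{thm:limit} and \ref{thm:HHW}. Every pair of classical quintuples is obtained by taking $n$-th bi-free roots of the two corresponding probability measures.
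\end{proof}

\begin{rem}
Theorem \ref{thm:LH} and Corollary \ref{cor:classical} cannot be confined to measures. The pair in Proposition \ref{prop:signed} has a classical quintuple: $\eta_1=1$, $\eta_2=0$, and $\rho_1=\rho_2=\rho$ is the measure $d\sigma(s)/(1+s^2)$ placed on the diagonal. So the existence assertion of \cite[Proposition 6.27]{GS} fails even if signed measures are allowed.

Nor does infinite divisibility among probability measures yield a semigroup of probability measures. Take $\tQ=0$ and
\[
\tP=\Big(-1-\frac1z,\ -1-\frac1w,\ -\frac1{3zw}\Big).
\]
Both marginals of $\mu_t$ are carried by the roots $z_-<0<z_+$ of $z^2-tz-t$, with positive masses $p_\pm$. The mass of $\mu_t$ at $(z_i,z_j)$ is $p_ip_j(1-t/(3z_iz_j))$. Only the mass at $(z_-,z_-)$ can be negative, and it is non-negative exactly when $z_+\leq2$, that is, when $t\leq4/3$. Thus all roots of $(\mu_1,\delta_{(0,0)})$ consist of probability measures, while its convolution square does not. We leave open the problem of describing the parameters for which $\mu$ is positive.
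\end{rem}

\end{document}
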